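\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{maintheorem}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\pain}[1]{\mathrm{P}_{\mathrm{#1}}}
\newcommand{\Mon}[1]{\operatorname{Mon}^{\mathrm{#1}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Tr}{Tr}

\title[A short proof for monodromy of monodromy surfaces]{A short proof of the monodromy theorem for Painlev\'e monodromy surfaces}
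\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Riemann-Hilbert correspondence attaches a family of affine surfaces to each Painlev\'e equation. For the equations $\mathrm{VI},\mathrm{IV},\mathrm{II},\mathrm{I}$, Roffelsen and Stokes proved that the analytic, algebraic and combinatorial monodromy groups of the lines on these surfaces all equal the finite Weyl group underlying the B\"acklund transformations. We give a short proof that starts from the defining equations. The lines meeting one component at infinity are labelled by the roots of a single polynomial, and the remaining lines are determined by their intersections. The proof needs no Picard lattices, no elimination in Pl\"ucker coordinates and no results on del Pezzo surfaces.
\end{abstract}

\maketitle

\section{Introduction}

A Painlev\'e equation $\pain{J}$ comes with an affine Weyl group of B\"acklund transformations, acting on its parameter space $\sA_\J$. It also comes with a family $\M^\J\to\sW_\J$ of affine surfaces, called monodromy surfaces, whose points describe the monodromy data of an associated linear ODE. The map $\sA_\J\to\sW_\J$ is constant on orbits of the affine Weyl group, so the symmetry seems to be lost in passing to these surfaces.

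Roffelsen and Stokes \cite{RS} showed, for $\J=\mathrm{VI},\mathrm{IV},\mathrm{II},\mathrm{I}$, that the finite Weyl group can be recovered from the straight lines on the surfaces: it is their monodromy group, in each of three senses. We give an elementary proof of this theorem.

\subsection{Background}

The study of Galois and monodromy groups of lines on surfaces goes back to Jordan \cite{Jordan}; see Harris \cite{Harris} for cubic surfaces and Fang \cite{Fang} for del Pezzo surfaces. Cubic equations for the Painlev\'e monodromy surfaces were listed by van der Put and Saito \cite{PS}. For $\pain{VI}$, Oblomkov \cite{Oblomkov} identified the space of coefficients of the cubic with the quotient of a torus by $W(D_4)$, see also \cite{BP}, and Klime\v{s} \cite{Klimes} wrote down the $24$ affine lines as components of degenerate conics.

The proof in \cite{RS} treats each equation separately, starting from a list of all its lines. For $\pain{VI}$ and $\pain{IV}$, the combinatorial group is found by realising the surface as a blow-up of the plane and computing a stabiliser in $W(E_6)$ or $W(D_5)$, acting on the Picard lattice. For $\pain{VI}$, $\pain{IV}$ and $\pain{II}$, the algebraic group is found by elimination from the equations of the lines in Pl\"ucker coordinates. The analytic group comes last, and is obtained by joining a parameter value to its images under B\"acklund transformations.

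We keep this last argument but use it first, and only on the lines meeting one component at infinity. The Weyl group acts faithfully on these lines, as is observed in \cite[Secs.~2.8, 3.8]{RS} once the groups have been computed. We prove faithfulness directly and deduce the theorem from it. For $\pain{VI}$ the lower bound on the monodromy forces the upper bound, by counting an orbit. The other three equations are covered together, by matching up the lines that meet successive components.

Our treatment of $\pain{VI}$ borrows two classical devices for cubic surfaces: the pencil of conics residual to a line, and the description of other lines by the components of degenerate conics that they meet \cite[Sec.~7]{Reid}, \cite[Ch.~9]{Dolgachev}. The factorisations in Lemma~\ref{lem:torus} are also known \cite{BG,GT,Oblomkov}. Everything that we use from these sources is proved below.

\subsection{Main result}

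The embedded affine surfaces $\M_w=\M_w^\J$ of \cite{RS} are
\begin{align}
\mathrm{VI}:\quad & x_1x_2x_3+x_1^2+x_2^2+x_3^2-w_1x_1-w_2x_2-w_3x_3+w_4=0 &&\text{in }\C^3,\label{eq:VI}\\
\mathrm{IV}:\quad & x_2x_4+x_1+x_3=w_1,\quad x_1x_3+x_2+x_4=w_2 &&\text{in }\C^4,\label{eq:IV}\\
\mathrm{II}:\quad & x_1x_2x_3=x_1+x_2+x_3-w_1,\quad y_k=x_{k+1}x_{k+2}\quad(k\in\Z/3\Z) &&\text{in }\C^6,\label{eq:II}\\
\mathrm{I}:\quad & x_kx_{k+1}+x_{k+3}=1\quad(k\in\Z/5\Z) &&\text{in }\C^5.\label{eq:I}
\end{align}
The parameter $w$ ranges over $\sW=\sW_\J=\C^4,\C^2,\C$ and a point, respectively. Compared with \cite{RS}, we have exchanged the names of $x_3$ and $x_4$ in \eqref{eq:IV}, and written $y_1,y_2,y_3$ for $x_4,x_5,x_6$ in \eqref{eq:II}.

A \emph{line} always means an affine line contained in $\M_w$, and curves are said to \emph{meet} if their projective closures do. Let $D_1,\dots,D_m$ be the components at infinity of the projective closure of $\M_w$. Let $\sW^\circ\subseteq\sW$ be the locus where $\M_w$ is smooth, and fix $w_*\in\sW^\circ$. Let $\Gamma$ be the incidence variety of pairs $(w,L)$ with $L$ a line on $\M_w$. The three monodromy groups are as follows.
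\begin{itemize}
\item The \emph{analytic} group $\Mon{an}$ consists of the permutations of the lines on $\M_{w_*}$ obtained by continuation along loops in $\sW^\circ$.
\item The \emph{algebraic} group is $\Mon{alg}=\Gal(K_\Gamma/\C(\sW))$. Here $K_\Gamma$ is the smallest Galois extension of $\C(\sW)$ containing the function field of each irreducible component of $\Gamma$.
\item The \emph{combinatorial} group $\Mon{com}$ consists of the automorphisms of the intersection graph of the lines on $\M_{w_*}$ and the curves $D_k$ that fix every $D_k$.
\end{itemize}

\begin{maintheorem}[Roffelsen-Stokes {\cite[Th.~3]{RS}}]\label{thm:main}
For $\J=\mathrm{VI},\mathrm{IV},\mathrm{II},\mathrm{I}$, let $W$ be $W(D_4)$, $W(A_2)$, $W(A_1)$, $W(A_0)=1$, respectively. Then
\[
\Mon{an}=\Mon{alg}=\Mon{com}\cong W.
\]
Moreover, $\sA_\J\to\sW_\J$ factors through an algebraic torus $\sU_\J$ with $K_\Gamma\cong\C(\sU_\J)$ over $\C(\sW_\J)$. The affine Weyl group of B\"acklund transformations acts on $\sU_\J$ through its finite quotient $W$, and this action gives the isomorphism $W\cong\Gal(\C(\sU_\J)/\C(\sW_\J))$.
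\end{maintheorem}

The second part is the naturality statement that accompanies the theorem in \cite{RS}, with the same tori $\sU_\J$. That paper also determines how symmetries act through the Riemann-Hilbert map, and classifies the surfaces up to affine isomorphism. We neither use nor reprove those two results.

\subsection{Outline}

Section~\ref{sec:general} reduces the theorem to a statement about the lines that meet $D_1$. This statement is proved for $\pain{VI}$ in Section~\ref{sec:VI}, and for $\pain{IV}$, $\pain{II}$ and $\pain{I}$ in Section~\ref{sec:A}. We conclude in Section~\ref{sec:conclusion}.

\section{Algebraic and analytic monodromy}\label{sec:general}

We call the set $\Sigma_k$ of lines meeting $D_k$ a \emph{class}, and write $\Gamma_k$ for the corresponding closed subset of $\Gamma$. In this section we assume the following two properties, which ensure that the three groups are well defined and independent of $w_*$. They are verified in Lemmas~\ref{lem:meetVI} and~\ref{lem:meetA}.
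\begin{itemize}
\item[(H1)] Every line belongs to exactly one class, and each $\Gamma_k$ is irreducible.
\item[(H2)] The set $\sW^\circ$ is Zariski open and dense. Over it, each $\Gamma_k$ is a nonempty finite unramified covering, and the intersection graph is locally constant.
\end{itemize}
Thus $\Mon{com}$ is the group of permutations of the lines that preserve each class and the relation of meeting. The next lemma is standard, compare \cite{Harris,RS}.

\begin{lemma}\label{lem:inclusions}
As groups of permutations of the lines, $\Mon{an}\subseteq\Mon{alg}\subseteq\Mon{com}$.
\end{lemma}

\begin{proof}
Each line on $\M_{w_*}$ extends to a holomorphic family of lines near $w_*$. For a line in $\Sigma_k$, this family gives an embedding of $\C(\Gamma_k)$ over $\C(\sW)$ into the field of meromorphic germs at $w_*$. All such embeddings arise in this way, because $|\Sigma_k|=[\C(\Gamma_k):\C(\sW)]$. So $K_\Gamma$ is the field of germs generated over $\C(\sW)$ by the coordinates of all the lines.

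Continuation along a loop is an automorphism of this field over $\C(\sW)$. Any such automorphism preserves polynomial relations, so it permutes the lines of each class and preserves meeting. It is determined by this permutation, since the coordinates generate $K_\Gamma$.
\end{proof}

\begin{definition}\label{def:labelling}
Let $W$ be a finite group. A \emph{$W$-labelling} of $\Sigma_1$ consists of
\begin{itemize}
\item an algebraic torus $\sU$ with a faithful action of $W$, and a dominant $W$-invariant morphism $\phi:\sU\to\sW$;
\item a finite $W$-stable set $B$ of regular functions on $\sU$ that generates $\C(\sU)$ over $\C(\sW)$;
\item a regular function $b$ on $\Gamma_1$ which, for generic $u\in\sU$, maps the class $\Sigma_1$ of $\M_{\phi(u)}$ bijectively onto $\{\beta(u):\beta\in B\}$.
\end{itemize}
\end{definition}

Given a labelling, we take $w_*=\phi(u_*)$ with $u_*$ generic. This identifies $\Sigma_1$ with $B$. Since $B$ generates $\C(\sU)$ over a field of invariants, $W$ acts faithfully on $B$, and we regard it as a group of permutations of $\Sigma_1$.

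\begin{proposition}\label{prop:reduction}
Suppose that $\Sigma_1$ has a $W$-labelling.
\begin{enumerate}
\item Every element of $W$ is the restriction to $\Sigma_1$ of an element of $\Mon{an}$.
\item Suppose also that restriction to $\Sigma_1$ maps $\Mon{com}$ injectively into $W$. Then $\Mon{an}=\Mon{alg}=\Mon{com}\cong W$, and there is a $W$-equivariant isomorphism $K_\Gamma\cong\C(\sU)$ over $\C(\sW)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may take the generic points of $\sU$ to form a dense $W$-stable Zariski open set, on which $\phi$ is a submersion to $\sW^\circ$ and the functions in $B$ have distinct values. This set is path-connected. For $g\in W$, a path in it from $u_*$ to $g^{-1}u_*$ projects to a loop in $\sW^\circ$. The loop carries the line with $b=\beta(u_*)$ to the line with $b=\beta(g^{-1}u_*)=(g\beta)(u_*)$. This proves (1).

The equality of the groups in (2) follows from (1) and Lemma~\ref{lem:inclusions}. Now consider the values of $b$ on the lines of $\Sigma_1$, as elements of $K_\Gamma$. An element of $\Mon{alg}$ that fixes them fixes $\Sigma_1$ pointwise, and is therefore trivial. By the Galois correspondence they generate $K_\Gamma$ over $\C(\sW)$. Pull-back by $\phi$ to germs at $u_*$ sends them to the functions in $B$, compatibly with $W$, and gives the required isomorphism.
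\end{proof}

\section{The sixth Painlev\'e equation}\label{sec:VI}

We use the parameters $(\theta_0,\theta_t,\theta_1,\theta_\infty)\in\C^4\cong\sA_{\mathrm{VI}}$ of \cite{RS}. With $v_k=2\cos 2\pi\theta_k$, the map to $\sW_{\mathrm{VI}}$ is defined by
\begin{gather*}
w_1=v_0v_\infty+v_tv_1,\qquad w_2=v_0v_1+v_tv_\infty,\qquad w_3=v_0v_t+v_1v_\infty,\\
w_4=v_0^2+v_t^2+v_1^2+v_\infty^2+v_0v_tv_1v_\infty-4.
\end{gather*}

\subsection{B\"acklund transformations}

Put $\lambda=(\theta_t+\theta_1,\ \theta_t-\theta_1,\ \theta_0+\theta_\infty,\ \theta_0-\theta_\infty)$. The root variables are
\[
(a_0,\dots,a_4)=(\lambda_1+\lambda_2,\ \ \lambda_3-\lambda_4-1,\ \ 1-\lambda_1-\lambda_3,\ \ \lambda_1-\lambda_2,\ \ \lambda_3+\lambda_4),
\]
and the generating B\"acklund transformations act on $\lambda$ as the orthogonal reflections in the hyperplanes $a_j=0$. They generate $W(D_4^{(1)})=Q\rtimes W(D_4)$. Here $Q$ is the lattice of integer vectors with even sum, and $W(D_4)$ permutes the $\lambda_j$ and changes an even number of their signs. The functions $b_j=e^{2\pi i\lambda_j}$ and $s=e^{\pi i(\lambda_1+\dots+\lambda_4)}$ identify $\C^4/Q$ with the torus
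\[
\sU_{\mathrm{VI}}=\{(b_1,b_2,b_3,b_4,s)\in(\C^*)^5: s^2=b_1b_2b_3b_4\},
\]
on which the B\"acklund transformations induce a faithful action of $W(D_4)$. The coordinates $(u_1,\dots,u_4)$ of \cite{RS} on this torus are $(b_1,\,s/b_2,\,s,\,s/(b_2b_4))$.

The lines will be governed by the quartic
\[
\Delta_w(\xi)=(\xi^2-4)(\xi^2-w_1\xi+w_4)-w_2w_3\,\xi+w_2^2+w_3^2 .
\]

\begin{lemma}\label{lem:torus}
The map $\theta\mapsto w$ factors through a dominant $W(D_4)$-invariant morphism $\phi:\sU_{\mathrm{VI}}\to\sW_{\mathrm{VI}}$, for which
\begin{equation}\label{eq:factor}
\Delta_w(\xi)=\prod_{j=1}^4(\xi-b_j-b_j^{-1}).
\end{equation}
The functions $b_1,\dots,b_4$ generate $\C(\sU_{\mathrm{VI}})$ over $\C(\sW_{\mathrm{VI}})$.
\end{lemma}

\begin{proof}
From the definitions,
\begin{equation}\label{eq:spin}
w_3\pm w_2=(v_t\pm v_1)(v_0\pm v_\infty)=\prod_{j=1}^4\bigl(e^{\pi i\lambda_j}\pm e^{-\pi i\lambda_j}\bigr)=s^{-1}\prod_{j=1}^4(b_j\pm1).
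\end{equation}
Multiplying its factors in pairs, the right-hand side of \eqref{eq:factor} becomes
\[
(\xi^2-v_tv_1\xi+v_t^2+v_1^2-4)(\xi^2-v_0v_\infty\xi+v_0^2+v_\infty^2-4).
\]
Both this and $\Delta_w$ begin with $\xi^4-w_1\xi^3+(w_4-4)\xi^2$, and both equal $(w_3\mp w_2)^2$ at $\xi=\pm2$. This proves \eqref{eq:factor}.

Equations \eqref{eq:factor} and \eqref{eq:spin} express $w_1,\dots,w_4$ as $W(D_4)$-invariant regular functions on $\sU_{\mathrm{VI}}$. By \eqref{eq:factor}, the resulting morphism of four-dimensional varieties has finite fibres, so it is dominant. Finally, \eqref{eq:spin} gives $s$ rationally in terms of $w$ and the $b_j$.
\end{proof}

\subsection{Lines on the monodromy surface}

The cubic \eqref{eq:VI} meets the plane at infinity in the triangle $X_1X_2X_3=0$, with sides $D_k=\{X_k=0\}$. Simultaneous permutations of $x_1,x_2,x_3$ and $w_1,w_2,w_3$ preserve the family, so the description of $\Sigma_1$ below applies to all three classes.

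A line lies in $\Sigma_1$ exactly when $x_1$ has a constant value $\xi$ on it. It is then a component of the conic cut out by the plane $x_1=\xi$, whose quadratic part is
\begin{equation}\label{eq:slopes}
x_2^2+\xi x_2x_3+x_3^2=(x_3+bx_2)(x_3+b^{-1}x_2),\qquad \xi=b+b^{-1}.
\end{equation}
So the line has the form
\begin{equation}\label{eq:line}
x_1=b+b^{-1},\qquad x_3+bx_2=c,
\end{equation}
for a unique $(b,c)\in\C^*\times\C$. This defines the function $b$ on $\Gamma_1$.

\begin{lemma}\label{lem:linesVI}
The surface $\M_w$ is smooth if and only if $\Delta_w$ has four distinct roots $\xi_1,\dots,\xi_4$. In that case $\Sigma_1$ consists of eight lines, forming one pair in each plane $x_1=\xi_j$. The values of $b$ on this pair are the two roots of $b+b^{-1}=\xi_j$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:VI} reads $z^TA(x_1)z=0$, where $z=(x_2,x_3,1)^T$ and
\[
A(\xi)=\begin{bmatrix}2&\xi&-w_2\\ \xi&2&-w_3\\ -w_2&-w_3&2(\xi^2-w_1\xi+w_4)\end{bmatrix},\qquad \det A=-2\Delta_w .
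\]
The singular points are given by $Az=0$ and $z^TA'z=0$, where the prime denotes $d/d\xi$. These equations have no nonzero solution of the form $(z_1,z_2,0)^T$, as they would give $2z_1+\xi z_2=\xi z_1+2z_2=z_1z_2=0$. So there is a singular point with $x_1=\xi$ exactly when the quadratic form $A'(\xi)$ has a nontrivial zero on $\ker A(\xi)$.

This happens exactly when $\xi$ is a multiple root of $\det A$, by the formula $(\det A)'=\Tr(A'\adj A)$. Indeed, if $A(\xi)$ has rank $2$ and kernel $\C z$, then $\adj A$ is a nonzero multiple of $zz^T$, so $(\det A)'$ is a nonzero multiple of $z^TA'z$. If the rank is smaller, both conditions hold, because $\adj A=0$ and the kernel has dimension at least $2$.

In particular the rank is $2$ at a simple root, and the conic is then a pair of distinct lines. Their values of $b$ are given by \eqref{eq:slopes}. For $\Delta_w(\xi)\neq0$ the conic is irreducible.
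\end{proof}

\begin{lemma}\label{lem:meetVI}
On a smooth $\M_w$, two lines of the same class meet if and only if they form a pair. A line outside a class meets exactly one line from each of the four pairs in that class. Properties \textup{(H1)} and \textup{(H2)} hold.
\end{lemma}

\begin{proof}
The lines of a pair are coplanar, so they meet. Lines from different pairs in $\Sigma_1$ lie in parallel planes and have different directions $(0,1,-b)$, so they do not. A line $L\notin\Sigma_1$ crosses the plane $x_1=\xi_j$ at one finite point, which lies on at least one line of the pair. If it lay on both, this plane would be the tangent plane to $\M_w$ there, and would contain $L$.

The direction $(0,1,-b)$ lies on no side other than $D_1$. Substituting \eqref{eq:line} into \eqref{eq:VI} leaves a polynomial of degree at most one in $x_2$. The vanishing of its two coefficients determines $w_2$ and $w_4$ in terms of $b,c,w_1,w_3$. So $\Gamma_1\cong\C^*\times\C^3$, which gives (H1).

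Simple roots of $\Delta_w$, and distinct linear factors of a conic, depend holomorphically on $w$. By Lemma~\ref{lem:linesVI}, each $\Gamma_k$ is therefore an eight-sheeted covering over $\sW^\circ$, along which the pairs persist. For lines $L,L'$ of different classes, meeting is a closed condition on $w$. So is not meeting, since it says that $L$ meets the partner of $L'$. This gives (H2).
\end{proof}

By Lemmas~\ref{lem:torus} and~\ref{lem:linesVI}, the function $b$ and the set $B=\{b_1^{\pm1},\dots,b_4^{\pm1}\}$ form a $W(D_4)$-labelling of $\Sigma_1$, in which the pairs are $\{b_j,b_j^{-1}\}$.

\subsection{Combinatorial monodromy}

\begin{proposition}\label{prop:VI}
Restriction to $\Sigma_1$ maps $\Mon{com}$ injectively into $W(D_4)$.
\end{proposition}

\begin{proof}
Call a subset $\{b_1^{\epsilon_1},\dots,b_4^{\epsilon_4}\}$ of $\Sigma_1$, with $\epsilon_j=\pm1$, a \emph{selection}, and call $\epsilon_1\epsilon_2\epsilon_3\epsilon_4$ its \emph{sign}. The sixteen selections form two $W(D_4)$-orbits of size eight, one for each sign. A permutation of $\Sigma_1$ that respects the pairs and preserves one of these orbits lies in $W(D_4)$.

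Let $k\in\{2,3\}$. For $L\in\Sigma_k$, the lines of $\Sigma_1$ that meet $L$ form a selection $N(L)$, by Lemma~\ref{lem:meetVI}. Clearly $N(gL)=gN(L)$ for $g\in\Mon{com}$. By Proposition~\ref{prop:reduction}(1), the nonempty set $N(\Sigma_k)$ is therefore stable under $W(D_4)$. It has at most $|\Sigma_k|=8$ elements. Hence it is one of the two orbits, and $N$ is injective on $\Sigma_k$.

Now let $g\in\Mon{com}$. It respects the pairs, by Lemma~\ref{lem:meetVI}, and it preserves $N(\Sigma_2)$. So its restriction to $\Sigma_1$ lies in $W(D_4)$. If the restriction is trivial, then $N(gL)=N(L)$, and so $gL=L$, for all $L$ in $\Sigma_2$ and $\Sigma_3$.
\end{proof}

Propositions~\ref{prop:reduction}(2) and~\ref{prop:VI} prove Theorem~\ref{thm:main} for $\pain{VI}$.

\section{The fourth, second and first Painlev\'e equations}\label{sec:A}

For $\J=\mathrm{IV},\mathrm{II},\mathrm{I}$, put $(m,n)=(4,3),(3,2),(5,1)$, respectively, so that $W=W(A_{n-1})=\mathfrak{S}_n$. Indices of coordinates are read modulo $m$. The shift $k\mapsto k+1$ of these indices preserves each of the families \eqref{eq:IV}--\eqref{eq:I}, provided that for $\pain{IV}$ we also exchange $w_1$ and $w_2$. The lines will be governed by the polynomial $\chi_w$ of degree $n$ in Table~\ref{tab:affine}.

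\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
$\begin{array}{c||c|c|c}
\J & \chi_w(b) & f(x_1,x_2) & \text{remaining coordinates}\\ \hline\hline
\mathrm{IV} & b^3-w_1b^2+w_2b-1 & x_1-w_1+w_2x_2-x_2^2 & x_4=w_2-x_2-x_1x_3\\ \hline
\mathrm{II} & b^2-w_1b+1 & x_1-w_1+x_2 & y_k=x_{k+1}x_{k+2}\\ \hline
\mathrm{I} & b-1 & x_1-1 & x_4=1-x_1x_2,\quad x_5=1-x_2x_3
\end{array}$
\medskip
\caption{The polynomial $\chi_w$ and the data in equation \eqref{eq:cubic}.}
\label{tab:affine}
\end{table}

\subsection{B\"acklund transformations}

We identify $\sA_\J$ with $\{\lambda\in\C^n:\sum_j\lambda_j=0\}$, which is a point for $\pain{I}$. In terms of the parameters and root variables of \cite{RS},
\begin{align*}
\mathrm{IV}:\quad &\lambda=(\tfrac13\theta_\infty+\theta_0,\ \tfrac13\theta_\infty-\theta_0,\ -\tfrac23\theta_\infty), & (a_0,a_1,a_2)&=(\lambda_2-\lambda_3,\ \lambda_1-\lambda_2,\ 1-\lambda_1+\lambda_3),\\
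\mathrm{II}:\quad &\lambda=(\tfrac12\theta,\ -\tfrac12\theta), & (a_0,a_1)&=(\lambda_2-\lambda_1,\ 1+\lambda_1-\lambda_2).
\end{align*}
The generating B\"acklund transformations are again the reflections in $a_j=0$, and each exchanges two entries of $\lambda$ modulo integers. With $b_j=e^{2\pi i\lambda_j}$, they induce the permutation action of $\mathfrak{S}_n$ on the torus
\[
\sU_\J=\{(b_1,\dots,b_n)\in(\C^*)^n: b_1\cdots b_n=1\},
\]
whose coordinates in \cite{RS} are $b_1,\dots,b_{n-1}$. By definition, the $w_j$ are the elementary symmetric functions of $b_1,\dots,b_n$. So $\sA_\J\to\sW_\J$ factors through the surjective $\mathfrak{S}_n$-invariant morphism $\phi:\sU_\J\to\sW_\J$ given by $\chi_w(b)=\prod_j(b-b_j)$.

\subsection{Lines on the monodromy surfaces}

Eliminating the coordinates in the last column of Table~\ref{tab:affine} identifies $\M_w$ with the cubic
\begin{equation}\label{eq:cubic}
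(x_1x_2-1)\,x_3=f(x_1,x_2),\qquad\text{where}\quad f(b,b^{-1})=b^{1-n}\chi_w(b).
\end{equation}
For $\pain{I}$, the equations with $k=3,5$ become \eqref{eq:cubic}, and the one with $k=4$ becomes $x_2$ times it.

\begin{lemma}\label{lem:linesA}
The curve $x_1x_2=1$ on $\M_w$ is the union of the lines
\[
L(b)=\M_w\cap\{x_1=b,\ x_2=b^{-1}\},\qquad \chi_w(b)=0,
\]
each parametrised by $x_3$. There are $m$ components at infinity. They can be numbered so that $\Sigma_k$ consists of the lines in the curve $x_kx_{k+1}=1$, and no line lies in two classes. The surface is smooth if and only if $\chi_w$ has distinct roots.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:cubic}, since the remaining coordinates have degree at most one in $x_3$. A singular point of \eqref{eq:cubic} is a solution of $x_1x_2=1$, $f=0$ and $df=x_3\,d(x_1x_2)$. One exists exactly when the restriction of $f$ to the hyperbola $x_1x_2=1$ has a multiple zero. This proves the last claim.

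Write $X_k,Y_k$ for the homogeneous coordinates on the hyperplane at infinity. The quadratic relations on $\M_w$ give the equations in the second column of Table~\ref{tab:infinity}. For $\pain{II}$ these relations are $x_1x_2=y_3$, $x_1y_1=x_1+x_2+x_3-w_1$ and $y_1y_2=x_3^2+y_1+y_2-w_1x_3$, with their shifts. The equations cut out the irreducible curve $D_1$ in the table together with its shifts $D_2,\dots,D_m$. The direction of $L(b)$ lies on $D_1$ and on no other $D_k$. Since a hyperplane section of a projective surface has no isolated points, $D_1$ is a component at infinity, and by symmetry so is every $D_k$.

We have shown that $L(b)$ belongs to $\Sigma_1$ and to no other class. Conversely, $x_1$ and $x_2$ are constant on any line that meets $D_1$. Then $x_3$ must vary along the line, and \eqref{eq:cubic} forces $x_1x_2=1$. The shift gives the same for each $\Sigma_k$.
\end{proof}

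\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
$\begin{array}{c||c|c|c}
\J & \text{equations at infinity (all $k$)} & D_1 & \text{direction of }L(b)\\ \hline\hline
\mathrm{IV} & X_kX_{k+2}=0 & X_1=X_2=0 & (0,0,1,-b)\\ \hline
\mathrm{II} & X_kX_{k+1}=X_kY_k=0, & X_1=X_2=Y_3=0, & (0,0,1;\,b^{-1},b,0)\\
 & Y_kY_{k+1}=X_{k+2}^2 & Y_1Y_2=X_3^2 & \\ \hline
\mathrm{I} & X_kX_{k+1}=0 & X_1=X_2=X_4=0 & (0,0,1,0,-1)
\end{array}$
\medskip
\caption{The monodromy surfaces of $\pain{IV}$, $\pain{II}$ and $\pain{I}$ at infinity.}
\label{tab:infinity}
\end{table}

\begin{lemma}\label{lem:meetA}
On a smooth $\M_w$, the relation of meeting is a bijection between $\Sigma_k$ and $\Sigma_{k+1}$, for each $k$. Properties \textup{(H1)} and \textup{(H2)} hold.
\end{lemma}

\begin{proof}
Distinct lines $L(b)$ have different values of $x_1$ and different directions, so lines of the same class do not meet. Lines of different classes do not meet at infinity, by Lemma~\ref{lem:linesA}. The line $L(b)$ has exactly one point on the curve $x_2x_3=1$, namely the point with $x_3=b$. So it meets exactly one line of $\Sigma_2$, the one with $x_2=b^{-1}$. This gives an injection $\Sigma_1\to\Sigma_2$ between sets of size $n$, hence a bijection. The shift gives the other bijections.

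The variety $\Gamma_1=\{(w,b):\chi_w(b)=0\}$ is the image of the torus $\sU_\J$ under $(\phi,b_1)$, so it is irreducible. It is an $n$-sheeted covering over $\sW^\circ$, by Lemma~\ref{lem:linesA}. It remains to see that the graph is locally constant. For $\pain{I}$ there are no parameters, and for $\pain{II}$ we have described all intersections of lines. For $\pain{IV}$ only opposite classes are left. On $L(b_1)$ we have $x_4=b_1(b_2+b_3-x_3)$, so that $1-x_3x_4=b_1(x_3-b_2)(x_3-b_3)$. Thus $L(b_1)$ always meets exactly the two lines of $\Sigma_3$ with $x_3=b_2$ and $x_3=b_3$.
\end{proof}

By Lemma~\ref{lem:linesA}, the function $b$ and the set $B=\{b_1,\dots,b_n\}$ form an $\mathfrak{S}_n$-labelling of $\Sigma_1$.

\subsection{Combinatorial monodromy}

\begin{proposition}\label{prop:A}
Restriction to $\Sigma_1$ maps $\Mon{com}$ injectively into $\mathfrak{S}_n$.
\end{proposition}

\begin{proof}
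Here $\mathfrak{S}_n$ is the group of all permutations of $\Sigma_1$. An element of $\Mon{com}$ commutes with the bijections $\Sigma_1\to\Sigma_2\to\dots\to\Sigma_m$ of Lemma~\ref{lem:meetA}. If it fixes $\Sigma_1$ pointwise, it therefore fixes every line.
\end{proof}

Propositions~\ref{prop:reduction}(2) and~\ref{prop:A} prove Theorem~\ref{thm:main} for $\pain{IV}$, $\pain{II}$ and $\pain{I}$.

\section{Conclusion}\label{sec:conclusion}

In all four cases the monodromy is that of the roots of one polynomial, and $K_\Gamma$ is its splitting field. The polynomial is $b^4\Delta_w(b+b^{-1})$ for $\pain{VI}$ and $\chi_w(b)$ otherwise. For $\pain{VI}$, $\pain{IV}$ and $\pain{II}$ these are the polynomials that Roffelsen and Stokes reach by elimination. Here they appear as a $3\times3$ determinant and as the restriction of $f$ to a hyperbola.

Proposition~\ref{prop:reduction} uses nothing about the family beyond (H1) and (H2). It may therefore be useful for the third and fifth Painlev\'e equations, for which the choice of embedded models is left open in \cite{RS}. We have not treated those cases.

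\begin{thebibliography}{99}

\bibitem{BG} R.~L.~Benedetto and W.~M.~Goldman, \emph{The topology of the relative character varieties of a quadruply-punctured sphere}, Experiment. Math. \textbf{8} (1999), 85--103.

\bibitem{BP} P.~Boalch and R.~Paluba, \emph{Symmetric cubic surfaces and $G_2$ character varieties}, J. Algebraic Geom. \textbf{25} (2016), 607--631; arXiv:1305.6594.

\bibitem{Dolgachev} I.~V.~Dolgachev, \emph{Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.

\bibitem{Fang} X.~Fang, \emph{Galois group of exceptional curves on the generic del Pezzo surface}, arXiv:2604.01497 (2026).

\bibitem{GT} W.~M.~Goldman and D.~Toledo, \emph{Affine cubic surfaces and relative $SL(2)$-character varieties of compact surfaces}, arXiv:1006.3838 (2010).

\bibitem{Harris} J.~Harris, \emph{Galois groups of enumerative problems}, Duke Math. J. \textbf{46} (1979), 685--724.

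\bibitem{Jordan} C.~Jordan, \emph{Trait\'e des substitutions et des \'equations alg\'ebriques}, Gauthier-Villars, Paris, 1870.

\bibitem{Klimes} M.~Klime\v{s}, \emph{Wild monodromy of the Fifth Painlev\'e equation and its action on wild character variety: an approach of confluence}, Ann. Inst. Fourier \textbf{74} (2024), 121--192.

\bibitem{Oblomkov} A.~Oblomkov, \emph{Double affine Hecke algebras of rank 1 and affine cubic surfaces}, Int. Math. Res. Not. (2004), no.~18, 877--912; arXiv:math/0306393.

\bibitem{PS} M.~van der Put and M.-H.~Saito, \emph{Moduli spaces for linear differential equations and the Painlev\'e equations}, Ann. Inst. Fourier \textbf{59} (2009), 2611--2667.

\bibitem{Reid} M.~Reid, \emph{Undergraduate Algebraic Geometry}, Cambridge University Press, 1988.

\bibitem{RS} P.~Roffelsen and A.~Stokes, \emph{On monodromy of monodromy surfaces}, arXiv:2608.25594 (2026).

\end{thebibliography}

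\end{document}
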